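\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\wt}{\widetilde}

\title{Sharp asymptotics and universality for persistence\\ in one-dimensional voter models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the probability that a diffusing spectator in a one-dimensional voter model sees no change of color up to time $t$. For all mean-zero, finite-range voter models and spectators we show that it equals $Ct^{-\theta}(1+O(t^{-c}))$, where $\theta$ depends only on the initial density of the color and on the ratio of the two diffusivities. This proves the power law predicted for the impurity problem of Krapivsky, Ben-Naim and Redner and of Monthus. It also shows that the persistence exponent computed by Derrida, Hakim and Pasquier for the Potts chain is universal among these models.
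\end{abstract}

\section{Introduction}
Persistence is one of the basic ways in which a coarsening system remembers its past. The standard example is the zero-temperature Glauber dynamics of the $q$-state Potts chain, that is, the nearest-neighbor voter model on $\Zb$, started from independent uniform colors. Derrida, Bray and Godr\`eche \cite{DBG} observed that the probability that a given site has never changed its color decays like a power of time, with an exponent unrelated to the growth of domains. Derrida, Hakim and Pasquier \cite{DHP95,DHP96} then found its value,
\begin{equation}\label{eq:DHP}
\theta_{\rm DHP}(q)=-\frac18+\frac{2}{\pi^2}\arccos^2\Big(\frac{2-q}{\sqrt2\,q}\Big),
\end{equation}
which is $3/8$ for the Ising chain. We refer to \cite{BMS} for a survey.

The derivation of \eqref{eq:DHP} rests on a Pfaffian structure. The asymptotics of the relevant Pfaffians, in the version of the problem for Brownian particles, were established rigorously by FitzGerald, Tribe and Zaboronski \cite{FTZ}. Two natural changes of the problem put it out of reach of these methods.

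The first is to let the observer move. In the language of reactions, this is an impurity that diffuses among coalescing and annihilating particles and is killed on contact \cite{KBR,Mon}. Its survival probability is predicted to decay with an exponent that depends on $q$ and on the ratio of the diffusivities. For $q=\infty$ this is a three-particle problem \cite{FG}. For finite $q$ the exponent has been studied by perturbation theory, renormalization and simulation \cite{Mon,How,KRZ}. Rigorous results for a mobile impurity are available in transient dimensions \cite{TZ}. On $\Zb$ we are not aware of a proof of the power law for general diffusivities, even with an $o(1)$ in the exponent.

The second is to let sites copy colors from beyond their nearest neighbors. Ancestral lines can then cross without meeting, and the Pfaffian structure is lost. These models still have tight interfaces \cite{CD} and converge to the Brownian web \cite{NRS}, so one expects the same exponent. Weak convergence alone does not give this, because persistence is a rare event that involves every scale from the lattice spacing up to $\sqrt t$.

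In this paper we treat both changes at once and obtain asymptotics with a power-law error bound.

\subsection{Main results}
Let $\mathfrak a$ be a mean-zero probability distribution on $\Zb$ whose support is finite and generates $\Zb$, and let $\nu>0$. In the voter model $(\eta_r)_{r\ge0}$, every site $x$ adopts the color of $x+y$ at rate $\nu\mathfrak a(y)$. Initially the sites are independently colored $+$ with probability $p\in(0,1)$. Put $\sigma^2=\nu\sum_y y^2\mathfrak a(y)$. The \textbf{spectator} $X$ is an independent continuous-time random walk on $\Zb$, started at $0$, with bounded mean-zero steps and variance $\lambda\sigma^2$ per unit time. We allow $\lambda=0$, in which case $X\equiv0$. We call $(\nu,\mathfrak a,X)$ a \textbf{model with ratio $\lambda$}, and we study
\[
S(t)=\Pb\big[\eta_r(X_r)=+\text{ for all }r\le t\big].
\]
In the \textbf{nearest-neighbor model}, $\nu=1$, $\mathfrak a(\pm1)=1/2$ and $X$ is a simple random walk of rate $\lambda$. With $q$ equally likely colors and $p=1/q$, the probability that the spectator sees no change of color is $qS(t)$.

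\begin{theorem}\label{thm:main}
For every $p\in(0,1)$ and $\lambda\ge0$ there exists $\theta(p,\lambda)\in(0,\infty)$ with the following property. For every model with ratio $\lambda$ there are constants $C_S,c>0$ such that, as $t\to\infty$,
\[
S(t)=C_S\,t^{-\theta(p,\lambda)}\big(1+O(t^{-c})\big).
\]
\end{theorem}

In particular, for an immobile spectator every finite-range voter model has the same persistence exponent as the Potts chain. By \cite{DHP96} that exponent is \eqref{eq:DHP}. We quote this value without rederiving it, and none of our proofs uses it.

Our second result gives the exponent to first order at $p=1$. This term was first obtained by a perturbative calculation of Monthus \cite{Mon}.

\begin{theorem}\label{thm:slope}
For every $\lambda\ge0$,
\[
\lim_{p\uparrow1}\frac{\theta(p,\lambda)}{1-p}=\kappa(\lambda):=\frac{\sqrt{1+2\lambda}}{2\arctan\sqrt{1+2\lambda}}.
\]
\end{theorem}

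Since $\kappa$ is strictly increasing, the exponent does depend on the ratio of the diffusivities.

\subsection{Comments}
Theorem \ref{thm:main} follows from an estimate on proportions at different scales and in different models.

\begin{proposition}\label{prop:ratio}
Let $S$ and $S'$ belong to two models, possibly equal, with the same $\lambda$ and $p$. Then, uniformly in $u,\mu\in[1,4]$,
\[
\frac{S'(u\mu t)}{S'(\mu t)}=\frac{S(ut)}{S(t)}+O(t^{-c}).
\]
\end{proposition}

Deducing a pure power from such an estimate, itself obtained from a loss of memory and a mesoscopic comparison, is the technique of Li and Shiraishi \cite{LS} for loop-erased random walk and of Du, Gao, Li and Zhuang \cite{DGLZ} for percolation. We need both ingredients in a setting without planarity.

As in \cite{DHP96,Mon}, we write $S(t)=\Eb[p^{K}]$, where $K$ counts the ancestors of the points visited by the spectator. No single ancestral line separates the past from the future, so there are no exact regeneration events. We replace separation by a Harnack inequality (Lemma \ref{lem:harnack}): whatever was revealed before time $s$ changes the probability of further survival by a factor controlled by its spatial extent. We then couple two different pasts so that they agree outside a small box, which later ancestral lines are unlikely to find. This combines a Lyapunov function, as in Harris' theorem \cite{HM}, with a coupling that succeeds forever with positive probability, as for chains with infinite memory \cite{BFG}.

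For the mesoscopic comparison we enclose $K$ between two counts that involve only finitely many ancestral lines. Translation invariance shows that the two counts rarely differ.

\begin{remark}
We do not find a closed formula for $\theta(p,\lambda)$ when $\lambda>0$, and we make no attempt to optimize $c$. It would be interesting to know which moment condition on $\mathfrak a$ can replace finite range.
\end{remark}

The paper is organized as follows. Section \ref{sec:prep} contains notation and a priori estimates. Section \ref{sec:coupling} states the coupling result and introduces the conditioned chain. The theorems are proved in Section \ref{sec:main} and the coupling result in Section \ref{sec:proofcoupling}. Two estimates on random walks are proved in the appendix.

\section{Notation and preparatory results}\label{sec:prep}

\subsection{Notation and conventions}
Constants $c,C$ may change from line to line, while $c_1,c_2,c_3$ are fixed. They may depend on the model and on $p$. In Sections \ref{sec:prep} and \ref{subsec:chain} they can be chosen uniformly in $p\in[1/2,1)$. Intervals are identified with the lattice sites they contain, and starting points of lattice paths are rounded to a nearest site.

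\subsection{Setting for the voter model}
We use the graphical representation. Each line $\{x\}\times(0,\infty)$ carries an independent Poisson process of \textbf{rings} of rate $\nu$, marked by independent steps with law $\mathfrak a$. The \textbf{lineage} from $(x,r)$ runs backward in time and jumps by the mark of every ring it meets. Its position at time $0$ is the \textbf{ancestor} of $(x,r)$, whose initial color is $\eta_r(x)$. Lineages are coalescing random walks with variance $\sigma^2$ per unit time. The \textbf{colony} of $z$ at time $r$ is the set of sites with ancestor $z$. In the nearest-neighbor model lineages do not cross, so colonies are intervals.

Let $K(s,t)$ be the number of distinct ancestors of the points $(X_r,r)$, $s\le r\le t$, and set
\[
F(s,t)=\Eb\big[p^{K(s,t)}\big].
\]
Averaging over the initial colors gives $S(t)=F(0,t)$.

We repeatedly use the \textbf{restart property} of coalescing walks. Given finitely many lineages with union $H$, further lineages can be generated from an independent copy of the rings, each being followed until it first meets $H$.

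\subsection{Some classical tools}
We need the following known facts.
\begin{enumerate}
\item[(T1)] Two lineages started at the same time at distance $d$ fail to meet within time $u$ with probability at most $Cd/\sqrt u$. See \cite[\S32]{Spi} for $d=1$; the general case follows by a union bound.
\item[(T2)] For coalescing walks started from any set, the events that two different sites are occupied at a given time are negatively correlated \cite[Lemma 1]{Arr}.
\item[(T3)] A walk with bounded mean-zero steps can be coupled with a Brownian motion of the same variance so that, with probability $1-O(t^{-10})$, they differ by at most $\log^2t$ up to time $2t$ \cite{KMT}.
\item[(T4)] Three independent Brownian motions started within distance $d$ of each other do not collide up to time $u$ with probability at most $C(d/\sqrt u)^3$. This is the exit time from a wedge of angle $\pi/3$.
\end{enumerate}
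Also, if $W$ is a centered walk with bounded steps, then for every $\beta>0$,
\begin{equation}\label{eq:walk}
\sup_{u\ge1}\Eb\Big[\exp\Big(\beta\max_{r\le u}|W_r|/\sqrt u\Big)\Big]<\infty .
\end{equation}

Let $N_u(I)$ be the number of distinct positions, after time $u$, of the lineages started simultaneously from an interval $I$. It is at most one plus the number of neighboring pairs that have not met. Hence (T1) and (T2) give
\begin{equation}\label{eq:N}
\Eb[N_u(I)^2]^{1/2}\le C\big(1+|I|/\sqrt u\big).
\end{equation}
By translation invariance, the probability that the colony of a given site is nonempty at time $u$ equals the probability that $0$ is the leftmost site of the colony containing it. By (T1),
\begin{equation}\label{eq:density}
\Pb[\text{a given site is occupied after time $u$ by the lineages started from $\Zb$}]\le C/\sqrt u .
\end{equation}

The next lemma is proved in Appendix \ref{app:disp}.
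\begin{lemma}\label{lem:disp}
For every $\beta>0$ there is $C_\beta$ such that for all $s,L,z\ge1$, the probability that some lineage started in $[-L\sqrt s,L\sqrt s]\times[0,s]$ moves farther than $z\sqrt s$ from its starting site is at most $C_\beta Le^{-\beta z}$.
\end{lemma}

For $s\ge1$, the lineages counted by $K(s,4s)$ lie at time $s$ in an interval that is independent of the earlier rings. By \eqref{eq:walk} and Lemma \ref{lem:disp}, its length divided by $\sqrt s$ has bounded moments. So \eqref{eq:N} gives $\Eb[K(s,4s)^2]\le C$. Also $\Eb[K(0,4)^2]\le C$, since the ancestor changes only when the spectator jumps or meets a ring. Summing over scales and using Jensen's inequality, we get for $1\le s\le t$
\begin{equation}\label{eq:K}
\Eb[K(s,t)^2]^{1/2}\le C\big(1+\log(t/s)\big),\qquad F(s,t)\ge c\,(s/t)^{C}.
\end{equation}

\subsection{Histories and the Harnack inequality}
A \textbf{history} at time $s\ge1$ is a pair $\h=(x,H)$, where $x\in\Zb$ and $H\subset\Zb\times[0,s]$ is a finite union of vertical segments. Its \textbf{width} $w(\h)$ is the smallest $w\ge1$ with $H\subset[x-w\sqrt s,x+w\sqrt s]\times[0,s]$. The \textbf{true history} at time $s$ consists of $X_s$ and the union of the lineages from $(X_r,r)$, $r\le s$. We write $\emptyset$ for a history with empty $H$.

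A history evolves from time $s$ to time $s'$ as follows. Run the spectator from $x$ during $[s,s']$ and take an independent copy of the rings. Follow the lineage from each $(X_r,r)$, $s\le r\le s'$, until it meets $H$ or reaches time $0$, and add these paths to $H$. Let $K_\h(s,s')$ be the number of distinct ancestors of those lineages that never meet $H$, and put
\[
f(\h;s,t)=\Eb\big[p^{K_\h(s,t)}\big].
\]
Thus $f(\emptyset;s,t)=F(s,t)$. By the restart property, the true histories evolve in this way, and evolving in several steps with new copies of the rings gives the same law as evolving in one step. In particular, if $\h'$ is the history reached at time $s'\le t$, then
\begin{equation}\label{eq:markov}
f(\h;s,t)=\Eb\big[p^{K_\h(s,s')}f(\h';s',t)\big].
\end{equation}

Take $s'=4s$. Let $\xi=\max_{s\le r\le4s}|X_r-x|$, and let $D$ be the largest displacement of the new lineages when they are not stopped at $H$. With $Z=1+(2\xi+D)/\sqrt{4s}$ we have
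\begin{equation}\label{eq:width}
w(\h')\le \tfrac12w(\h)+Z,\qquad \Eb[e^{\beta Z}]\le C_\beta\quad\text{for every }\beta>0,
\end{equation}
by \eqref{eq:walk} and Lemma \ref{lem:disp}.

\begin{lemma}[Harnack inequality]\label{lem:harnack}
There is $c_1\ge1$ such that for $1\le s\le t$ and every history $\h$ at time $s$,
\begin{equation}\label{eq:harnack}
F(s,t)\le f(\h;s,t)\le e^{c_1w(\h)}F(s,t).
\end{equation}
Moreover, $cF(4s,t)\le F(s,t)\le F(4s,t)$ for $t\ge4s$.
\end{lemma}

\begin{proof}
The lower bound in \eqref{eq:harnack} holds because stopping lineages can only reduce the count. For the upper bound assume $x=0$, write $w=w(\h)$, and let $B=[-w\sqrt s,w\sqrt s]\times[0,s]$. The positions at time $s$ of the new lineages form a finite set $A$, independent of the rings before time $s$. We condition on $A$. Let $n(A)$ be the number of ancestors of $A\times\{s\}$, and let $n_H(A)$ be the number of ancestors of those lineages that avoid $H$. It suffices to prove
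\begin{equation}\label{eq:harnackA}
\Eb[p^{n_H(A)}]\le e^{c_1w}\,\Eb[p^{n(A)}].
\end{equation}

For an integer $L$ put $A_L=A\setminus[-L\sqrt s,L\sqrt s]$. Given the lineages from $A_L$, the restart property bounds $n(A)-n(A_L)$ by an independent copy of $N_s([-L\sqrt s,L\sqrt s])$. By \eqref{eq:N} and Jensen's inequality,
\begin{equation}\label{eq:restore}
\Eb[p^{n(A_L)}]\le p^{-CL}\,\Eb[p^{n(A)}].
\end{equation}

Let $L_*$ be the smallest integer $L\ge L_0:=\lceil2w\rceil$ such that no lineage from $A_L$ meets $B$. On $\{L_*=L\}$ we have $n_H(A)\ge n(A_L)$. If moreover $L>L_0$, then some lineage from $A_{L-1}\setminus A_L$ meets $B$. It does so before meeting any lineage from $A_L$, since those avoid $B$, and it has to travel a distance of at least $(L-1-w)\sqrt s\ge L\sqrt s/3$. By the restart property and Lemma \ref{lem:disp},
\begin{equation}\label{eq:Lstar}
\Pb[L_*=L\mid\text{lineages from }A_L]\le C_\beta Le^{-\beta L/3},\qquad L>L_0.
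\end{equation}
Therefore
\[
\Eb[p^{n_H(A)}]\le\Eb[p^{n(A_{L_0})}]+\sum_{L>L_0}C_\beta Le^{-\beta L/3}\,\Eb[p^{n(A_L)}].
\]
Inserting \eqref{eq:restore} and taking $\beta$ large gives \eqref{eq:harnackA}.

Finally, $F(s,t)\le F(4s,t)$ is clear. By \eqref{eq:markov} for $\h=\emptyset$ and the lower bound in \eqref{eq:harnack}, $F(s,t)\ge F(s,4s)F(4s,t)$. The first factor is at least $c$ by \eqref{eq:K}.
\end{proof}

\section{Couplings and conditional persistence probabilities}\label{sec:coupling}

\subsection{Loss of memory}
The following result says that proportions at time $t$ hardly depend on what was required before time $s$. It is proved in Section \ref{sec:proofcoupling}.

\begin{proposition}\label{prop:mix}
For $1\le s\le t\le t'\le4t$,
\[
\Big|\frac{S(t')}{S(t)}-\frac{F(s,t')}{F(s,t)}\Big|\le C(s/t)^c .
\]
\end{proposition}

\subsection{The conditioned chain}\label{subsec:chain}
Fix $s_0\in[1,4)$ and $t\ge s_0$. Put $s_k=4^ks_0$ and define $n$ by $s_n\le t<s_{n+1}$. A history at time $s_k$ is said to be at \textbf{level} $k$, and we write $f_k(\h)=f(\h;s_k,t)$. For $k<n$, a step from $\h$ at level $k$ to $\h'$ at level $k+1$ uses a piece of the spectator's path and a copy of the rings. We reweight their law $\Pb$ by the density
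\[
p^{K_\h(s_k,s_{k+1})}f_{k+1}(\h')/f_k(\h),
\]
which has mean one by \eqref{eq:markov}. This defines the \textbf{conditioned chain} $(\h_k)$, with law $\wt\Pb$. Set $V(\h)=e^{3c_1w(\h)}$.

\begin{lemma}\label{lem:drift}
For every event $\Ec$ concerning the step from $\h$,
\begin{equation}\label{eq:step}
\wt\Eb[V(\h');\Ec]\le C\,V(\h)^{2/3}\,\Pb[\Ec]^{1/2}.
\end{equation}
Consequently there is $c_2\ge e^{3c_1}$ such that
\begin{equation}\label{eq:drift}
\wt\Eb[V(\h')]\le\tfrac14V(\h)+c_2,\qquad\wt\Eb[V(\h_j)\mid\h_k]\le V(\h_k)+2c_2\quad(k\le j\le n).
\end{equation}
If the true history at time $s_k$ is reweighted by $p^{K(0,t)}/S(t)$, then the mean of $V$ is at most $C$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:harnack} the density is at most $Ce^{c_1w(\h')}$. By \eqref{eq:width}, the left side of \eqref{eq:step} is then at most $Ce^{2c_1w(\h)}\Eb[e^{4c_1Z};\Ec]$. The Cauchy--Schwarz inequality gives \eqref{eq:step}, and \eqref{eq:drift} follows.

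Under the weight $p^{K(0,t)}/S(t)$ the true histories form the conditioned chain. Its initial state $\h_0$ has density
\[
\frac{p^{K(0,s_0)}f_0(\h_0)}{\Eb[p^{K(0,s_0)}f_0(\h_0)]}\le \frac{e^{c_1w(\h_0)}}{S(4)}.
\]
By \eqref{eq:walk} and Lemma \ref{lem:disp}, $w(\h_0)$ has all exponential moments, uniformly in $s_0$. So $V(\h_0)$ has bounded mean under this density, and \eqref{eq:drift} gives the last claim.
\end{proof}

\section{Proof of main theorems}\label{sec:main}

\subsection{Comparison estimates at mesoscopic scales}
\begin{proposition}\label{prop:meso}
For large $t$ and $t^{0.999}\le s\le t/2$ there is a number $\Phi(s,t)$, depending otherwise only on $p$ and $\lambda$, such that for every model with ratio $\lambda$, uniformly in $\mu\in[1,4]$,
\[
F(\mu s,\mu t)=\Phi(s,t)+O(t^{-1/400}).
\]
\end{proposition}

Speeding up all clocks by a factor $\mu$ gives another model with the same ratio, and the estimates below are uniform over $\mu\in[1,4]$. So we may take $\mu=1$. In this subsection distances are measured in units of $\sigma$.

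The first ingredient concerns finitely many lineages and is proved in Appendix \ref{app:finite}.

\begin{lemma}\label{lem:finite}
Let $(y_i,r_i)$, $1\le i\le\ell$, be points of $\Rb\times[t^{7/8},t]$ with $|r_i-r_j|+|y_i-y_j|^2\ge t^{7/8}$ for $i\ne j$. Let $z_i$ be sites with $|z_i-y_i|\le C\log^2t$. Partition $\{1,\dots,\ell\}$ according to the ancestors of the points $(z_i,r_i)$. The law of this partition is within total variation distance $C\ell^4t^{-1/20}$ of the law of the partition given by coalescing Brownian motions run from $(y_i,r_i)$ back to time $0$.
\end{lemma}

Set
\[
M=\lfloor t^{1/100}\rfloor,\qquad\delta=(t-s)/M,\qquad b=\sqrt\delta\,\log^2t,\qquad r_i=s+i\delta\quad(0\le i\le M).
\]
Then $b/\sqrt s\le Ct^{-9/2000}\log^2t$. By \eqref{eq:walk} and Lemma \ref{lem:disp}, outside an event of probability $O(t^{-10})$, the spectator moves at most $b$ during each $[r_i,r_{i+1}]$, and so does every lineage from any of the boxes below during a time span $2\delta$. We assume this without further mention.

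\begin{lemma}\label{lem:box}
Let $y\in\Rb$, $r\in[s,t]$ and $b'\in\{b,2b\}$. Outside an event of probability $O(M^{-1}t^{-1/400})$, every point of $[y-b',y+b']\times[r,r+\delta]$ has the same ancestor as one of the two points $(y\pm4b',r-\delta)$.
\end{lemma}

\begin{proof}
The lineages in question pass through $[y-2b',y+2b']\times\{r\}$. Let $A$ be the set of positions at time $r-\delta$ of all lineages from this interval. Then $A\subset[y-3b',y+3b']$, the set $A$ is independent of the earlier rings, and $\Eb|A|\le C\log^2t$ by \eqref{eq:N}. For a fixed $z\in[y-3b',y+3b']$, Lemma \ref{lem:finite} and (T4) show that the lineage from $(z,r-\delta)$ meets neither of the lineages from $(y\pm4b',r-\delta)$ with probability at most $C(b/\sqrt s)^3+Ct^{-1/20}$. A union bound over $A$ gives $O(t^{-27/2000}\log^8t)$, which suffices.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:meso}]
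Call the points $(X_{r_i},r_i)$ \emph{centers} and the points $(X_{r_i}\pm4b,r_i-\delta)$ \emph{brackets}, for $0\le i\le M$. Let $K^-$ be the number of ancestors of the centers, and $K^+$ the number of ancestors of centers and brackets together. By Lemma \ref{lem:box} and the independence of the spectator, with probability $1-O(t^{-1/400})$,
\begin{equation}\label{eq:sandwich}
K^-\le K(s,t)\le K^+.
\end{equation}

Couple $X$ with $\sqrt\lambda$ times a Brownian motion by (T3), and condition on both. With probability $1-O(t^{-10})$, the centers and brackets built from the Brownian path satisfy the assumptions of Lemma \ref{lem:finite} with $\ell=3(M+1)$. So the law of $(K^-,K^+)$ is within $O(t^{-1/100})$ of a law that depends only on $s$, $t$ and $\lambda$. Let $\Phi(s,t)$ be the mean of $p^{K^-}$ under that law. By \eqref{eq:sandwich} it remains to show that
\begin{equation}\label{eq:gap}
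\Pb[K^-\ne K^+]=O(t^{-1/400}),
\end{equation}
and it is enough to do so in the nearest-neighbor model, where colonies are intervals.

By (T1), the two brackets with $i=0$ have the same ancestor as the first center, except with probability $O(b/\sqrt s)$. By Lemma \ref{lem:box} we may also assume that each interval $[X_{r_i}-2b,X_{r_i}+2b]\times\{r_i\}$ has at most two ancestors.

Consider a colony that contains no center. We claim that it lies on the same side of the spectator at all times $r_i$ at which it is nonempty. Suppose, for instance, that it lies to the right at time $r_i$ and to the left at time $r_{i+1}$. The lineage from $(X_{r_{i+1}}-2b,r_{i+1})$ is at or to the left of $X_{r_i}$ at time $r_i$, and lineages do not cross. So at time $r_{i+1}$ the colony lies strictly between $X_{r_{i+1}}-2b$ and $X_{r_{i+1}}$. That interval then has three ancestors, a contradiction.

For a site $z$ whose colony is nonempty at time $s$, let $m_z$ be the minimum of $y-X_{r_i}$ over all $i$ and all $y$ in the colony of $z$ at time $r_i$. A bracket with $i\ge1$ lies within distance $5b$ of the center at the same time. Hence, if $K^-\ne K^+$, then $m_z\in(0,5b]$ for some $z$, or the mirror image of this event occurs. The rings are translation invariant and independent of $X$, so $m_z$ is distributed as $m_0+z$. Therefore
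\[
\sum_z\Pb\big[m_z\in(0,5b]\big]\le5b\,\Pb[\text{the colony of $0$ is nonempty at time }s]\le Cb/\sqrt s
\]
by \eqref{eq:density}. This proves \eqref{eq:gap}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of Proposition \ref{prop:ratio}]
Let $s=t^{1-\varepsilon}$ with a small $\varepsilon\in(0,10^{-3})$. By Proposition \ref{prop:mix}, the two proportions are within $O(t^{-c\varepsilon})$ of
\[
\frac{F'(\mu s,u\mu t)}{F'(\mu s,\mu t)}\qquad\text{and}\qquad\frac{F(s,ut)}{F(s,t)},
\]
respectively. By Proposition \ref{prop:meso}, the numerators differ by $O(t^{-1/400})$, and so do the denominators. By \eqref{eq:K} the denominators are at least $ct^{-C\varepsilon}$. Taking $C\varepsilon<1/800$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $R_u(t)=S(ut)/S(t)$ for $u\in[1,4]$. By \eqref{eq:harnack} and \eqref{eq:K}, $c\le F(t,4t)\le R_u(t)\le1$. Apply Proposition \ref{prop:ratio} to a single model at the times $4^it$, $i\ge0$, and sum the errors. This shows that $R_u(t)=R_u+O(t^{-c})$ for some $R_u\in[c,1]$, uniformly in $u$. Applying it to two models shows that $R_u$ depends only on $p$ and $\lambda$.

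The limit is nonincreasing in $u$ and satisfies $R_{uv}=R_uR_v$ when $uv\le4$. Hence $R_u=u^{-\theta}$ for some $\theta=\theta(p,\lambda)\in[0,\infty)$. The function $G(t)=t^\theta S(t)$ now satisfies $G(ut)/G(t)=1+O(t^{-c})$ uniformly in $u\in[1,4]$. Multiplying along a geometric sequence gives $G(t)=C_S(1+O(t^{-c}))$ with $C_S\in(0,\infty)$.

It remains to see that $\theta>0$. Since $S(t)=\Eb[p^{K(0,t)}]$, the exponent is nonincreasing in $p$. So positivity follows from Theorem \ref{thm:slope}, whose proof does not use it.
\end{proof}

\subsection{Proof of Theorem \ref{thm:slope}}
By universality we may work in the nearest-neighbor model. Write $\kappa=\kappa(\lambda)$.

\begin{lemma}\label{lem:mean}
$\Eb[K(0,t)]=(\kappa+o(1))\log t$.
\end{lemma}

\begin{proof}
Let $P_x$ be the probability that the spectator ever visits the colony of $x$. We first show that
\begin{equation}\label{eq:meansum}
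\Eb[K(0,t)]=\sum_{|x|\le\sqrt t}P_x+O(1).
\end{equation}
A colony first visited after time $t$ is nonempty at time $t$. By \eqref{eq:density}, the expected number of these with $|x|\le\sqrt t$ is $O(1)$. Conversely, let $4^j\le t$. By \eqref{eq:walk} and Lemma \ref{lem:disp}, some ancestor counted by $K(4^j,4^{j+1})$ lies outside $[-\sqrt t,\sqrt t]$ with probability at most $C\exp(-2^{-j}\sqrt t)$, and similarly for $K(0,1)$. By \eqref{eq:K} and the Cauchy--Schwarz inequality, such ancestors contribute $O(1)$ in total. This gives \eqref{eq:meansum}. By symmetry it now suffices to prove $xP_x\to\kappa$ as $x\to+\infty$.

While the colony of $x$ is nonempty, its two boundaries are independent simple random walks of rate one. Let $G$ be its length and $Y$ its leftmost site minus $X$. Then $(Y,G)$ is a centered walk started from $(x,1)$, with variances $1+\lambda$ and $2$ and covariance $-1$ per unit time. The number $P_x$ is the probability that $Y$ hits $0$ before $G$ does.

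Let $v(y,g)$ be the corresponding probability for Brownian motion with this covariance. A linear map turns the quadrant into a wedge of angle $\alpha=\arctan\sqrt{1+2\lambda}$ and the process into a standard Brownian motion. The image of $(y,g)$ has distances $g/\sqrt2$ and $y/\sqrt{1+\lambda}$ from the two sides, and $v$ is its angle with the first side divided by $\alpha$. Hence, as $g/y\to0$,
\[
v(y,g)\sim\frac{\sqrt{1+\lambda}\,\sin\alpha}{\sqrt2\,\alpha}\cdot\frac gy=\kappa\,\frac gy.
\]

Fix a small $\varepsilon>0$, put $m=\lfloor\varepsilon x\rfloor$, and let $T$ be the first time that $G\in\{0,m\}$. Then $\Pb[G_T=m]=1/m$ and $\Eb[T]\le m$. By Doob's inequality,
\[
\Pb\Big[\max_{r\le T}|Y_r-x|>\varepsilon^{1/4}x\Big]\le C\sqrt\varepsilon/x.
\]
Now apply the Markov property at $T$, monotonicity in the starting value of $Y$, and Donsker's theorem. All limit points of $xP_x$ lie between $\varepsilon^{-1}v(1+\varepsilon^{1/4},\varepsilon)-C\sqrt\varepsilon$ and $\varepsilon^{-1}v(1-\varepsilon^{1/4},\varepsilon)+C\sqrt\varepsilon$. Both bounds tend to $\kappa$ as $\varepsilon\to0$.
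\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
Jensen's inequality and Lemma \ref{lem:mean} give $\theta\le\kappa\log(1/p)$.

For the lower bound let $p\ge1/2$, fix $M\ge4$, and let $\h$ be a history at time $s$. In the notation of the proof of Lemma \ref{lem:harnack}, $n(A)-n_H(A)$ is at most the number of ancestors of $[-L_*\sqrt s,L_*\sqrt s]\times\{s\}$. By \eqref{eq:N}, \eqref{eq:Lstar} and the Cauchy--Schwarz inequality, this has mean at most $Cw(\h)$. We also have $1-p^k\ge(1-p)k-(1-p)^2k^2$ for integers $k\ge0$. Together with \eqref{eq:K}, this yields
\[
1-f(\h;s,Ms)\ge(1-p)\big(\Eb[K(s,Ms)]-Cw(\h)\big)-C(1-p)^2\log^2M .
\]
Average over the true history at time $s$, reweighted by $p^{K(0,s)}/S(s)$. The left side becomes $1-S(Ms)/S(s)$, which tends to $1-M^{-\theta}$ as $s\to\infty$. The mean of $w(\h)$ is at most $C$ by Lemma \ref{lem:drift} with $t=s$.

Since $K(0,M^j)\le K(0,1)+\sum_{i<j}K(M^i,M^{i+1})$, Lemma \ref{lem:mean} implies that $\limsup_{s\to\infty}\Eb[K(s,Ms)]\ge\kappa\log M$. Hence
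\[
\theta\log M\ge1-M^{-\theta}\ge(1-p)(\kappa\log M-C)-C(1-p)^2\log^2M,
\]
with $C$ independent of $p$ and $M$. Divide by $(1-p)\log M$, let $p\uparrow1$, and then let $M\to\infty$.
\end{proof}

\section{Proof of coupling results}\label{sec:proofcoupling}
We keep the notation of Section \ref{subsec:chain} and fix $t'\in[t,4t]$. For a history at level $k\le n$ put
\[
g_k(\h)=f(\h;s_k,t'),\qquad\psi_k(\h)=g_k(\h)/f_k(\h)\in[0,1].
\]
By \eqref{eq:markov}, $\psi_k(\h_k)$ is a martingale for the conditioned chain. Call $\h$ \textbf{good} if $V(\h)\le8c_2$. Equivalently, $w(\h)\le w_0$ for a constant $w_0\ge1$. For $k<n$ let $\Delta_k$ be the oscillation of $\psi_k$ over good histories, and put $\Delta_n=1$. Our aim is to show that $\Delta_k$ is exponentially small in $n-k$.

\subsection{Waiting for good histories}
\begin{lemma}\label{lem:wait}
Let $\h$ and $\h'$ be histories at levels $j,j'\le n$, and let $l=\max(j,j')$. There is a random level $\tau\in[l,n]$ such that
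\[
|\psi_j(\h)-\psi_{j'}(\h')|\le\Eb[\Delta_\tau],\qquad\Eb[2^{\tau-l}]\le V(\h)+V(\h')+4c_2 .
\]
\end{lemma}

\begin{proof}
Run independent conditioned chains from $\h$ and $\h'$. Let $\tau$ be the first level from $l$ on at which both are good, or $n$ if there is none. Optional stopping gives the first bound. Let $U_i$ be the sum of the two values of $V$ at level $i$. For $l\le i<\tau$ we have $U_i>8c_2$, so by \eqref{eq:drift} the conditional mean of $U_{i+1}$ is at most $U_i/2$. Thus $2^{i\wedge\tau}U_{i\wedge\tau}$ is a supermartingale for $i\ge l$. Since $U_\tau\ge1$, the second bound follows from \eqref{eq:drift}.
\end{proof}

\subsection{A part common to all good histories}
\begin{lemma}\label{lem:common}
There are constants $m\ge1$ and $c_3\in(0,1/2]$ with the following property. For each $k\le n-m$ there is a number $a_k$ such that, for every good $\h$ at level $k$,
\[
\Big|\psi_k(\h)-c_3a_k-(1-c_3)\int\psi_j(\h')\,d\pi_\h(j,\h')\Big|\le C2^{k-n}.
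\]
Here $\pi_\h$ is a probability measure on pairs consisting of a level $j\in(k,n]$ and a history $\h'$ at that level, and $\int2^{(j-k)/4}V(\h')\,d\pi_\h\le C$.
\end{lemma}

\begin{proof}
By translation invariance we assume that $\h=(0,H)$. Write $s=s_k$ and $s'=s_{k+m}$, and define the boxes
\[
B=[-w_0\sqrt s,w_0\sqrt s]\times[0,s],\qquad B^*=[-2^{m/2}w_0\sqrt s,2^{m/2}w_0\sqrt s]\times[0,s].
\]
Thus $H\subset B\subset B^*$. Constants in Step 1 do not depend on $m$.

\smallskip\noindent\textbf{Step 1: late lineages rarely find $B^*$.}
Start from any history $\h'$ at level $k+m$. For $k+m\le j<n$, step $j$ is the evolution from $s_j$ to $s_{j+1}$, and step $n$ is the evolution from $s_n$ to $t'$. Let $\Ec_j$ be the event that, in the copy of the rings used in step $j$, some lineage from $\Zb\times\{s_j\}$ meets $B^*$. By \eqref{eq:density}, each site is occupied by these lineages at time $s$ with probability at most $C/\sqrt{s_j}$. By \eqref{eq:walk}, a lineage at distance $d$ from $B^*$ at time $s$ meets $B^*$ with probability at most $Ce^{-d/\sqrt s}$. Hence
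\begin{equation}\label{eq:Ej}
\Pb[\Ec_j]\le C2^{m/2}2^{k-j}.
\end{equation}

Say that step $j$ \emph{fails} if one of its lineages meets $B^*$ before meeting the part of the current history outside $B^*$. Failure implies $\Ec_j$. Until the first failure, the evolution depends on $\h'$ only through the position of the spectator and the part of the history outside $B^*$. Therefore the same is true of
\[
f^*(\h')=\Eb\big[p^{K_{\h'}(s',t)};\text{ no step fails}\big],\qquad g^*(\h')=\Eb\big[p^{K_{\h'}(s',t')};\text{ no step fails}\big].
\]
For $k+m\le j<n$ define a measure on histories at level $j+1$ by
\[
\nu_{j+1}^{\h'}(\cdot)=\Eb\big[p^{K_{\h'}(s',s_{j+1})};\text{ the first failure is at step }j,\ \h_{j+1}\in\cdot\,\big].
\]
Splitting according to the first failure gives
\begin{equation}\label{eq:split}
\begin{aligned}
f_{k+m}(\h')&=f^*(\h')+\sum_{j=k+m}^{n-1}\int f_{j+1}\,d\nu^{\h'}_{j+1}+e(\h'),\\
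g_{k+m}(\h')&=g^*(\h')+\sum_{j=k+m}^{n-1}\int g_{j+1}\,d\nu^{\h'}_{j+1}+e'(\h'),
\end{aligned}
\end{equation}
where $0\le e'\le e$ are the contributions of a first failure at step $n$.

The measure $f_{j+1}\nu_{j+1}^{\h'}/f_{k+m}(\h')$ is dominated by the law of $\h_{j+1}$ under $\wt\Pb$, restricted to $\Ec_j$. So \eqref{eq:step} and \eqref{eq:drift} give the first of the bounds
\begin{equation}\label{eq:late}
\int Vf_{j+1}\,d\nu_{j+1}^{\h'}\le CV(\h')f_{k+m}(\h')\,\Pb[\Ec_j]^{1/2},\qquad e(\h')\le Cf_{k+m}(\h')\,\Pb[\Ec_n].
\end{equation}
The second holds because $\Ec_n$ is independent of the earlier steps and $f_n\ge F(s_n,t)\ge c$. Summing with \eqref{eq:Ej}, we obtain
\begin{equation}\label{eq:fstar}
f^*(\h')\ge\big(1-CV(\h')2^{-m/4}\big)f_{k+m}(\h').
\end{equation}

\smallskip\noindent\textbf{Step 2: making the histories agree outside $B^*$.}
Evolve $\h$ and the empty history $(0,\emptyset)$ from $s$ to $s'$ with the same spectator and a single common copy of the rings. Call the results $\h'$ and $\h^0$. By \eqref{eq:width} there is $w_1$, independent of $m$, with $\Pb[w(\h^0)>w_1]\le1/4$.

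Let $\Gc$ be the event that $w(\h^0)\le w_1$ and that every lineage started in $B$ stays in $B^*$. This event does not depend on $\h$. By Lemma \ref{lem:disp}, $\Pb[\Gc]\ge1/2$ for large $m$. On $\Gc$, the histories $\h'$ and $\h^0$ agree outside $B^*$, since they differ only by $H$ and by parts of lineages that follow a visit to $H\subset B$. If $2^m\ge w_0$, then also $w(\h')\le w_1+1$ on $\Gc$. We now fix $m$ so large that these statements hold and the bracket in \eqref{eq:fstar} is at least $1/2$ for all histories of width at most $w_1+1$.

Let $K=K_\emptyset(s,s')$, so that $K\ge K_\h(s,s')$. Define measures on histories at level $k+m$ by
\[
Q(\cdot)=\Eb\big[p^{K_\h(s,s')};\h'\in\cdot\,\big],\qquad\Lambda(\cdot)=\Eb\big[p^K;\Gc,\ \h'\in\cdot\,\big]\le Q(\cdot).
\]
The numbers
\[
\alpha=\int f^*\,d\Lambda=\Eb[p^Kf^*(\h^0);\Gc],\qquad\alpha'=\int g^*\,d\Lambda=\Eb[p^Kg^*(\h^0);\Gc]
\]
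do not depend on $\h$. Put $a_k=\alpha'/\alpha$.

By Jensen's inequality and \eqref{eq:K}, $\Eb[p^K;\Gc]\ge c$. So \eqref{eq:fstar} and Lemma \ref{lem:harnack} give $\alpha\ge cF(s',t)$. The same lemma gives $f_k(\h)\le e^{c_1w_0}F(s',t)$. Hence there is $c_3\in(0,1/2]$ with
\[
\beta:=\alpha/f_k(\h)\ge c_3 .
\]

\smallskip\noindent\textbf{Step 3: the decomposition.}
We have $f_k(\h)=\int f_{k+m}\,d(Q-\Lambda)+\int f_{k+m}\,d\Lambda$, and likewise for $g_k$. Expand the integrals against $\Lambda$ by \eqref{eq:split}. Let $\pi^0$ be $1/f_k(\h)$ times the sum of the following measures:
\begin{itemize}
\item $f_{k+m}\,(Q-\Lambda)$, at level $k+m$;
\item $f_{j+1}\int\nu_{j+1}^{\h'}\,\Lambda(d\h')$, at level $j+1$, for $k+m\le j<n$;
\item an atom of mass $\int e\,d\Lambda$ at the empty history at level $n$.
\end{itemize}
The expansion of $f_k$ says that $\pi^0$ has total mass $1-\beta$. By \eqref{eq:Ej} and \eqref{eq:late}, the atom of $\pi^0$ has mass $O(2^{k-n})$. The expansion of $g_k$ therefore reads
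\begin{equation}\label{eq:pi0}
\psi_k(\h)=\beta a_k+\int\psi_j\,d\pi^0+O(2^{k-n}).
\end{equation}
Moreover $\int2^{(j-k)/4}V\,d\pi^0\le C$. This follows from \eqref{eq:drift} for the first item, and from \eqref{eq:Ej} and \eqref{eq:late} for the other two.

The weight $\beta$ still depends on $\h$. To remove this dependence, let $\pi^1$ be the law of the conditioned chain after one step from $\h$, so that $\psi_k(\h)=\int\psi_{k+1}\,d\pi^1$. Add $1-c_3/\beta$ times this identity to $c_3/\beta$ times \eqref{eq:pi0}. This proves the lemma with
\[
\pi_\h=\frac1{1-c_3}\Big(\frac{c_3}\beta\,\pi^0+\Big(1-\frac{c_3}\beta\Big)\pi^1\Big).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:mix}}
Let $k\le n-m$ and take two good histories at level $k$. In the difference of their values of $\psi_k$, the term $c_3a_k$ of Lemma \ref{lem:common} cancels. Sample independently from the two measures $\pi$ and apply Lemma \ref{lem:wait} to the samples. We find that the difference is at most
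\[
(1-c_3)\,\Eb[\Delta_\tau]+C2^{k-n},
\]
where $\tau\in(k,n]$ is a random level with $\Eb[2^{(\tau-k)/4}]\le C$. By Jensen's inequality there is a constant $\varepsilon\in(0,1/4)$ such that $(1-c_3)\Eb[2^{\varepsilon(\tau-k)}]\le1-c_3/2$.

We claim that
\begin{equation}\label{eq:Delta}
\Delta_k\le A\,2^{-\varepsilon(n-k)}\qquad(0\le k\le n)
\end{equation}
for a large constant $A$. For $k>n-m$ this holds if $A\ge2^{\varepsilon m}$. If it holds at all levels above some $k\le n-m$, then
\[
\Delta_k\le\big((1-c_3/2)A+C\big)2^{-\varepsilon(n-k)}.
\]
This closes the downward induction once $A\ge2C/c_3$.

Given $s$, choose $s_0$ so that $s=s_k$ for some $k\le n$. By \eqref{eq:Delta} and Lemma \ref{lem:wait}, every history $\h$ at level $k$ satisfies
\[
|\psi_k(\h)-\psi_k(\emptyset)|\le CV(\h)\,2^{-\varepsilon(n-k)}.
\]
Now $\psi_k(\emptyset)=F(s,t')/F(s,t)$. Also $S(t')/S(t)$ is the mean of $\psi_k$ over the true history at time $s$, reweighted by $p^{K(0,t)}/S(t)$. Under that law $V$ has bounded mean by Lemma \ref{lem:drift}. Since $2^{k-n}\le2\sqrt{s/t}$, the proposition follows.\qed

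\appendix
\section{Proof of Lemma \ref{lem:disp}}\label{app:disp}
Let $4^{k-1}<s\le4^k$. For $0\le j\le k$, let $D_j$ be the set of points $(y,i4^j)$, $i\ge0$, that lie on some lineage started at time $(i+1)4^j$. A lineage started at time $r\le s$ passes through $D_j$ at time $u_j=4^j(\lfloor r/4^j\rfloor-1)$, as long as $u_j\ge0$. The times $u_j$ decrease, $u_k\le0$, and $u_j-u_{j+1}\le8\cdot4^j$. So the lineage consists of the following pieces: an initial piece of duration at most $2$, which stays put until it meets a ring, and for each $j$ at most one piece of duration at most $8\cdot4^j$ that starts in $D_j$.

Call a point of $D_j$ \emph{bad} if its lineage moves farther than $z2^{(k+j)/2}/10$ within time $8\cdot4^j$. Call a ring bad if the lineage that starts with its jump moves farther than $z2^{k/2}/10$ within time $2$. These thresholds add up to less than $z\sqrt s$. So the event in the lemma requires a bad point or a bad ring in the region $[-(L+z)\sqrt s,(L+z)\sqrt s]\times[0,s]$.

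By \eqref{eq:density}, this region contains on average at most $C(L+z)8^{k-j}$ points of $D_j$, and it contains on average at most $C(L+z)8^k$ rings. Membership in $D_j$ depends only on later rings, and being bad only on earlier ones. By \eqref{eq:walk} with a large exponent, the expected number of bad points and bad rings is at most
\[
C_\beta(L+z)\sum_{i\ge0}8^i\exp\big(-2\beta z2^{i/2}\big)\le C'_\beta Le^{-\beta z}.
\]
This proves the lemma.\qed

\section{Proof of Lemma \ref{lem:finite}}\label{app:finite}
We reverse time, so that path $i$ starts at time $t-r_i$ and the partition is read at time $t$. Take independent walks $W_i$ from $z_i$ and independent Brownian motions $B_i$ from $y_i$, coupled by (T3). With probability $1-O(\ell t^{-10})$ we have $|W_i-B_i|\le\epsilon:=C\log^2t$ up to time $2t$, for all $i$. Let $T_{ij}^W$ and $T^B_{ij}$ be the first meeting times of paths $i$ and $j$ after both have started.

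Coalescing paths are obtained from independent ones as follows. Go through the first meeting times in increasing order. Whenever both paths involved are still leaders, let the one with the larger index follow the other from then on. So the partition is determined by the list of meeting times that are at most $t$, together with their order. It suffices to show that these data agree for $W$ and $B$ with the required probability.

Put $\tau_0=t^{1/2}$. By the strong Markov property and (T1), once two walks are within distance $2\epsilon$ they meet within time $\tau_0$, except with probability $O(\epsilon t^{-1/4})$. The same holds for Brownian motions. Outside these exceptional events, $|T^W_{ij}-T_{ij}^B|\le\tau_0$ whenever one of the two times is at most $t$. It remains to exclude that some $T^B_{ij}$ is within $\tau_0$ of $t$, or that two of the Brownian meeting times up to $t$ are within $2\tau_0$ of each other. We may assume that over any time span $u\in[1,t]$ each $B_i$ moves at most $\sqrt u\log t$, since this fails with probability $O(\ell t^{-10})$.

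If $|T^B_{ij}-t|\le\tau_0$, then $|B_i-B_j|\le Ct^{1/4}\log t$ at time $t$. Both paths have run for a time at least $t^{7/8}$, so this has probability $O(t^{-3/16}\log t)$.

Next let $\tau_1=t^{3/4}$. At the later of the two starting times, $B_i-B_j$ is Gaussian, and its mean or its standard deviation is at least $t^{7/16}/\sqrt2$ in absolute value. So it is smaller than $C\sqrt{\tau_1}\log t$ in absolute value with probability $O(t^{-1/16}\log t)$. Otherwise $T_{ij}^B$ exceeds both starting times by at least $2\tau_1$. Assume this for all pairs.

Finally, suppose that $|T^B_{ij}-T^B_{i'j'}|\le2\tau_0$ for two different pairs, labeled so that $j'\notin\{i,j\}$. At time $T_{ij}^B$ the path $B_{j'}$ has then run for a time at least $\tau_1$, and it is within $Ct^{1/4}\log t$ of $B_{i'}$. Since $B_{j'}$ is independent of $T_{ij}^B$ and $B_{i'}$, this has probability $O(t^{-1/8}\log t)$. A union bound over at most $\ell^4$ choices of indices completes the proof.\qed

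\end{document}
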